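\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}

\title[Change point detection from one snapshot]{Change point detection from one snapshot:\\ Unknown attachment functions and the history of a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Methods with proved guarantees for locating a change in the growth of a preferential attachment network need either the arrival order of the vertices or an affine attachment function. We show that neither is necessary. A network with $n$ vertices and $m\ge1$ edges per arrival grows first by an attachment function $f$ and then by a different function $g$. Both are unknown, and only the final unlabeled graph is observed. We construct an estimator that locates the change to within $O_P(\sqrt n)$ vertices. This is the best possible order even when $f$ and $g$ are known and affine. The result covers every sublinear or affine $f$ and every $g$ of at most linear growth, provided they are bounded away from zero. More generally, when the attachment function may change arbitrarily at every step, one snapshot consistently recovers the degree distribution at all earlier times. It also recovers the number and positions of any finite set of change points. The proofs rest on the observation that the frequencies of certain small subtrees are mixed moments of the unobserved arrival times.
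\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Models of growing networks explain global structure through a local rule by which newcomers choose their neighbors. There is little reason for this rule to stay fixed over the life of a real network, so one would like to know whether it has changed, and when. Bhamidi, Jin and Nobel \cite{BJN} began the rigorous study of this question for preferential attachment trees. Later work has developed in two directions. One allows general unknown attachment functions, but observes the entire evolution \cite{BBC}. The other observes only the final graph, but takes the attachment functions to be affine \cite{BBCH,KNG,DGX}. In applications the arrival times are often missing and the form of the rule is unknown as well.

The classical problem shows what is at stake. Suppose that independent observations switch from one unknown law to another. If their order is lost, what remains looks like a sample from a mixture, and the time of the switch cannot be estimated. The degrees of a network behave in the same way: a network with a change point can have exactly the limiting degree distribution of a network without one (Section \ref{sec:degrees}). The question is whether the rest of the graph remembers what the degrees forget.

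We answer this question in two steps.
\begin{enumerate}[\upshape (a)]
\item We prove that the final unlabeled graph determines the macroscopic history of the network, however the attachment function varies over time.
\item For one change point between two unknown attachment functions, we construct an estimator with error $O_P(\sqrt n)$. Thus complete ignorance of both functions costs nothing in the order of the error.
\end{enumerate}

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:notation} introduce the model and the statistics that we use. Section \ref{sec:results} states the results. Section \ref{sec:disc} treats multiple change points and discusses earlier work. Section \ref{sec:proofs} proves identifiability and the consistency results. Section \ref{sec:ages} studies the ages of the vertices at the change point, and Section \ref{sec:rate} proves the $\sqrt n$ rate.

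\subsection{Model formulation}\label{sec:model}
Fix $m\ge1$. For an integer $M\ge1$, let $\bF_M$ be the set of functions $f$ on $\{0,1,2,\dots\}$ with
\[
f(0)=1,\qquad M^{-1}\le f(k)\le M(k+1)\quad\text{for all }k .
\]
The first condition is only a normalization. We assume no monotonicity or smoothness.

The graph $G_2$ consists of vertices $1$ and $2$ joined by $m$ parallel edges. For $3\le i\le n$, vertex $i$ arrives and places $m$ edges, one at a time, which produces $G_i$. Each edge goes to a vertex $v<i$ with probability proportional to $f_i(d_v)$. Here the \emph{in-degree} $d_v$ is the current degree of $v$ minus $m$. We call the sequence $(f_i)$ a \emph{rule}. Each $f_i$ may depend on $n$ and on $G_2,\dots,G_{i-1}$. We observe only the \emph{snapshot}, that is, $G_n$ as an undirected unlabeled graph.

\subsubsection{\bf Model with change point}
Here $f_i=f$ for $i\le\tau$ and $f_i=g$ for $i>\tau$, where $f\ne g$ are fixed functions in $\bigcup_M\bF_M$. Put
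\[
L_f=\limsup_{k\to\infty}\frac{f(k)}k,\qquad \hat\rho_f(z)=\sum_{k\ge1}\prod_{j=0}^{k-1}\frac{f(j)}{z+f(j)} .
\]
We call $f$ \emph{regular} if it is affine, or if $\hat\rho_f(z)>m$ for some $z>2L_f$. Every $f$ with $f(k)=o(k)$ is regular, because $\hat\rho_f(z)\to\infty$ as $z\downarrow0$. The affine functions give the usual weights ``degree $+\,\delta$'' with $\delta>-m$, including the Barab\'asi--Albert model \cite{BA}.

\subsection{Preliminary notation}\label{sec:notation}
Call an ordering of the vertices \emph{admissible} if the first two are joined by $m$ edges and every later vertex has exactly $m$ edges to earlier ones. The true ordering is admissible. Given an admissible ordering, direct every edge except the first $m$ toward its earlier endpoint. Let $\Des(v)$ be the subgraph induced by $v$ and all vertices with a directed path to $v$, rooted at $v$.

Throughout, $T$ denotes a finite rooted unordered tree, $|T|$ is its number of vertices, and $\bullet$ is the one-vertex tree. Let $N_n(T,i)$ be the number of vertices $v$ of $G_i$ with $\Des(v)\cong T$ in $G_i$, for the true ordering. Let $\hat\pi_n(T)$ be the fraction of such vertices in $G_n$, for an arbitrary admissible ordering chosen from the snapshot. (One is obtained by repeatedly deleting a vertex of degree $m$; compare \cite{SMGS}.) All our estimators are functions of $\hat\pi_n$. We compare arrays indexed by trees using
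\[
d(\pi,\pi')=\sum_T2^{-|T|^2}|\pi(T)-\pi'(T)| .
\]

A \emph{rate array} is a sequence $a=(a_k)_{k\ge0}$ of measurable functions on $[0,\infty)$ such that $c\le a_k(s)\le C(k+1)$ for some $c,C>0$. The variable $s$ is the time remaining before the snapshot, so it decreases as the network grows. Start a tree from a single vertex at time $s$, and let each vertex with $k$ children gain a new child at rate $a_k(u)$ at time $u$. Let $P_T(s,s')$ be the probability that the tree is $T$ at time $s'\le s$, and put $P_T(s)=P_T(s,0)$. For a finite signed measure $B$ on $[0,\infty)$, which plays the role of an age distribution, set
\[
\pi_{a,B}(T)=\int P_T(s)\,B(ds).
\]

\section{Results}\label{sec:results}

\subsection{Recovering the evolution of the network}
Let $\bH_M$ be the set of pairs $(a,B)$ such that $k\mapsto a_k(s)$ lies in $\bF_M$ for every $s$ and $B$ is a nonnegative measure of mass at most one. Let $(\hat M,\hat a,\hat B)$ minimize
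\begin{equation}\label{eq:est1}
d(\hat\pi_n,\pi_{a,B})+M/\sqrt n\qquad\text{over }M\ge1,\ (a,B)\in\bH_M .
\end{equation}
All minima in this paper exist by the compactness properties recorded in the proofs. Ties may be broken arbitrarily. With $\hat P$ computed from $\hat a$, define
\[
\hat s_i=\inf\Big\{s:\hat B[0,s]\ge\frac{n-i+1}n\Big\},\qquad
\hat N_n(T,i)=n\int_{[\hat s_i,\infty)}\hat P_T(s,\hat s_i)\,\hat B(ds).
\]
For $0<t<t'\le1$, let $\hat f_n(k;t,t')$ be the average of $\hat a_k$ over $[\hat s_{\lfloor nt'\rfloor},\hat s_{\lfloor nt\rfloor}]$. Undefined quantities are set to zero.

\begin{thm}\label{thm:history}
Fix $M_0$. The following limits hold in probability, uniformly over all rules with values in $\bF_{M_0}$.
\begin{enumerate}[\upshape (a)]
\item We have
\[
\max_{2\le i\le n}\frac1n\sum_T\big|\hat N_n(T,i)-N_n(T,i)\big|\to0,\qquad
\max_{2\le i\le n}\frac1n\Big(i-\sum_TN_n(T,i)\Big)\to0 .
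\]
\item For fixed $k$ and $0<t<t'\le1$, the distance from $\hat f_n(k;t,t')$ to the convex hull of $\{f_i(k):nt<i\le nt'\}$ tends to zero.
\end{enumerate}
\end{thm}

\begin{rem}
Summing over trees whose root has $k$ children recovers the number of vertices of in-degree $k$ in every $G_i$, up to $o_P(n)$. These trajectories are the input of the estimators in \cite{BJN,BBC}. The theorem does not require the degree distribution to converge.
\end{rem}

\subsection{Change point detection}
Let $\Theta_M$ be the set of $\theta=(f,h,B_0,q)$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item $f\in\bF_M$, $h(0)\in[1/M,M]$ and $h/h(0)\in\bF_M$.
\item $B_0$ is a nonnegative measure on $[0,1]$ of mass at most one.
\item $q$ is a real function on $[0,\infty)$ with $\int|q|\le M$. It solves a homogeneous linear differential equation of order $M$ with constant coefficients, whose characteristic roots lie in $\{z:\operatorname{Re}z\le-1/M,\ |z|\le M\}$.
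\end{enumerate}
To $\theta$ we associate $\pi_\theta=\pi_{a,B}$, where
\begin{equation}\label{eq:theta}
a_k(s)=\begin{cases}h(k),&s<1,\\ f(k),&s\ge1,\end{cases}\qquad
B(ds)=B_0(ds)+\mathbf 1\{s>1\}\,q(s-1)\,ds .
\end{equation}
Thus time is scaled so that the change occurs at $s=1$, and $q$ is the age density of the vertices that predate it. Let $\hat M$ and $\hat\theta=(\hat f,\hat h,\hat B_0,\hat q)$ minimize
\begin{equation}\label{eq:est2}
d(\hat\pi_n,\pi_\theta)+M/\sqrt n\qquad\text{over }M\ge1,\ \theta\in\Theta_M ,
\end{equation}
and put
\[
\hat\tau=n\int_0^\infty\hat q(s)\,ds,\qquad \hat g=\hat h/\hat h(0).
\]
These estimators use no information about $f$, $g$ or $\tau$. The following is our main result.

\begin{thm}\label{thm:main}
Consider the model with a change point, with $f$ regular and $g\ne f$ arbitrary. Fix $\eps>0$. Uniformly over $\eps n\le\tau\le(1-\eps)n$,
\[
|\hat\tau-\tau|=O_P(\sqrt n).
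\]
Moreover, for each fixed $k$, both $\hat f(k)-f(k)$ and $\hat g(k)-g(k)$ are $O_P(n^{-1/2})$.
\end{thm}

\begin{rem}
The order $\sqrt n$ cannot be improved. For affine $f$ and $g$, Du, Gong and Xu \cite[Section 2]{DGX} prove that two change points in $[\eps n,n]$ at distance $o(\sqrt n)$ give snapshots whose laws are at total variation distance $o(1)$. This lower bound applies even when $f$ and $g$ are known.
\end{rem}

\begin{rem}
Counts in a branching process can fluctuate on a scale larger than $\sqrt n$ when the Malthusian equation has further roots with large real part \cite{IKM}. Theorem \ref{thm:main} needs no condition on these roots. The estimator fits the corresponding oscillations as part of $q$.
\end{rem}

\section{Discussion}\label{sec:disc}

\subsection{Multiple change points}
Let $J\ge0$ and $0<\gamma_1<\dots<\gamma_J<1$. Suppose that the rule uses fixed functions $f^{(0)},\dots,f^{(J)}\in\bigcup_M\bF_M$ in turn, with $f^{(l-1)}\ne f^{(l)}$, and switches after vertex $\lfloor\gamma_ln\rfloor$. Let $\bH_{M,J'}$ consist of the elements of $\bH_M$ whose rates are constant between switching times $\infty\ge s_1\ge\dots\ge s_{J'}\ge0$. Minimize
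\[
d(\hat\pi_n,\pi_{a,B})+(M+J')\,n^{-1/4}\qquad\text{over }M\ge1,\ J'\ge0,\ (a,B)\in\bH_{M,J'} .
\]
Let $\hat J$ be the minimizing value of $J'$, and let $\hat\gamma_l=1-B[0,s_l]$ at the minimizer.

\begin{thm}\label{thm:multiple}
We have $\pr(\hat J=J)\to1$, and $\hat\gamma_l\to\gamma_l$ in probability for $1\le l\le J$.
\end{thm}

No regularity is needed here. Since $J=0$ is allowed, the theorem includes a consistent nonparametric test for the presence of a change.

\subsection{Change point detection}
The estimator in \cite{BJN} follows the proportion of leaves over time in an affine tree model. Banerjee, Bhamidi and Carmichael \cite{BBC} prove consistency for trees with general unknown attachment functions, using the degree distribution over time. Cirkovic, Wang and Zhang \cite{CWZ} develop likelihood methods. All three observe the history.

The snapshot problem was posed by Bet, Bogerd, Castro and van der Hofstad \cite{BBCH}, who test for a late change in the affine model. Lower bounds for that model are due to Kaddouri, Naulet and Gassiat \cite{KNG} and to Du, Gong and Xu \cite{DGX}. The latter also note that, when the affine parameters are known, the number of vertices of minimal degree locates a macroscopic change to within $O_P(\sqrt n)$. To our knowledge, even identifiability of the change point from a snapshot had not been established for unknown general attachment functions.

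\subsection{Inference from one snapshot}\label{sec:degrees}
When there is no change, the attachment function of a tree can be estimated from the final degrees; see \cite{GVCH}, and also \cite{PSS}. Posterior inference on the history of a tree is developed in \cite{CSY,CX}.

Degrees cannot solve our problem. Take $m=1$, bounded $f$ and $g$, and $\tau=\lfloor\gamma n\rfloor$. The in-degree distribution converges to some $p$ \cite{BBC}. Without a change the limit is, by \cite{RTV},
\begin{equation}\label{eq:rtv}
p^f_k=\frac{\lambda}{\lambda+f(k)}\prod_{j<k}\frac{f(j)}{\lambda+f(j)},\qquad \hat\rho_f(\lambda)=1 .
\end{equation}
Hence $p^f_k$, $p^f_{>k}$ and $p^f_{\ge k}$ are comparable up to constants. After the change, a vertex keeps its degree with probability bounded below and gains at most a Poisson number of edges. So $p_k$ and $p_{>k}$ are also comparable to $p_k^f$. The function $\tilde f(k)=p_{>k}/p_k$ is therefore bounded above and below. Substituting it into \eqref{eq:rtv} gives $\lambda=1$ and $p^{\tilde f}=p$. A network that always used $\tilde f$ thus has the same limiting degree distribution as the network with a change.

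\subsection{Proof techniques}
As in \cite{BJN,BBC}, we use the continuous time embedding of Athreya and Karlin \cite{AK}. The counts $\hat\pi_n$ are the fringe statistics of Aldous \cite{Aldous}.

The first new ingredient concerns \emph{spiders}, which consist of a root with several paths attached. There is a clock $y$ for which a vertex born at time $y$ grows into a path with $r$ edges with weight $y^r/r!$. Spider frequencies are therefore mixed moments of the birth times of siblings, and these moments determine the history. This is reminiscent of the recovery of a path from its iterated integrals \cite{HL}.

Moment inversion is unstable in general, so the $\sqrt n$ rate needs a second ingredient. The ages of the vertices born after the change form an infinite-dimensional nuisance parameter. We construct signed combinations of subtree counts to which those vertices contribute nothing, and show that enough information remains in them. The annihilation of moments in \cite{Batenkov} is a related idea in one variable. The expansion in Section \ref{sec:ages} follows a familiar renewal-theoretic pattern, for which see \cite{IKM}.

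\subsection{What remains open}
We make no claim that the minimizations above can be carried out in polynomial time. The constants in Theorem \ref{thm:main} depend on $f$ and $g$. For several change points, or for a non-regular $f$, we prove consistency but no rate.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}
Let the rule take values in $\bF_{M_0}$. In this section, constants depend only on $m$ and $M_0$.

We construct the network in continuous time. At time $t$ the vertices $1,\dots,V(t)$ are \emph{active} and vertex $V(t)+1$ is \emph{pending}, with $V(0)=2$. Each active vertex $w$ receives an edge from the pending vertex at rate $f_{V(t)+1}(d_w)$. Vertex $v$ becomes active at the time $\sigma_v$ when it places its $m$th edge, and $\sigma_1=\sigma_2=0$. The graph at time $\sigma_i$ is $G_i$.

Let $Y(t)$ count the edges placed after time $0$, and let $Z(t)$ be the total rate. Then $V=2+\lfloor Y/m\rfloor$ and
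\begin{equation}\label{eq:Z}
V/M_0\le Z\le M_0(V+Y)\le(m+1)M_0V .
\end{equation}
So the wait for the $e$th edge is conditionally exponential with a rate of order $e$. The centered waits after time $\sigma_{\lceil\sqrt n\rceil}$ have total variance $O(n^{-1/2})$. By Doob's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:clock}
c\log(j/i)-n^{-1/8}\le\sigma_j-\sigma_i\le C\log(j/i)+n^{-1/8}\qquad\text{for all }\sqrt n\le i\le j\le n .
\end{equation}

Define the realized rates and ages by
\[
a^n_k(s)=f_{V(\sigma_n-s)+1}(k)\quad(0<s\le\sigma_n),\qquad B_n=\frac1n\sum_{v\le n}\delta_{\sigma_n-\sigma_v},
\]
with $a^n_k(s)=f_3(k)$ for other $s$. Then $(a^n,B_n)\in\bH_{M_0}$. We will repeatedly use the following fact: a given vertex belongs to $\Des(v)$ for at most $Lm^L$ vertices $v$ with $|\Des(v)|\le L$. This holds because out-degrees are at most $m$.

\begin{lem}\label{lem:order}
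For every $T$ we have $|n\hat\pi_n(T)-N_n(T,n)|\le4|T|m^{|T|}$.
\end{lem}

\begin{proof}
Take two admissible orderings. Suppose that $S=\Des(v)$ is a tree for the first ordering and contains no initial vertex of either ordering. Every edge touching $S$ has its tail in $S$, so there are exactly $m|S|$ such edges. In the second ordering the vertices of $S$ also emit $m|S|$ edges, which must be the same ones. Hence all edges between $S$ and its complement point outward in both orderings.

The two orientations of the tree $S$ then have equal out-degrees, so they coincide. Thus $\Des(v)$ is the same for both orderings. At most $4|T|m^{|T|}$ vertices $v$ with $\Des(v)\cong T$ are excluded by our supposition. Exchanging the two orderings finishes the proof.
\end{proof}

\begin{lem}\label{lem:noise}
With $P$ computed from $a^n$,
\[
\E\sum_T2^{-|T|^2}\max_{2\le i\le n}\Big|N_n(T,i)-\sum_{v\le i}P_T(\sigma_n-\sigma_v,\sigma_n-\sigma_i)\Big|\le C\sqrt n .
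\]
In particular, $d(\hat\pi_n,\pi_{a^n,B_n})=O_P(n^{-1/2})$, uniformly over rules.
\end{lem}

\begin{proof}
Fix $L$. Let $N(t)$ be the row vector, indexed by the trees with at most $L$ vertices, that counts the active vertices $v$ with $\Des(v)\cong T$ at time $t$. Let $\cL_t$ be the generator of tree growth with rates $f_{V(t)+1}$, killed when the size exceeds $L$. It is substochastic, and $\|x\cL_t\|_1\le4M_0L\|x\|_1$ for every vector $x$.

If $\Des(v)$ is a tree that does not contain the pending vertex, its transition rates are exactly those of $\cL_t$. At most $Lm^L$ of the relevant subgraphs contain the pending vertex. A subgraph that is not a tree never becomes one. Therefore
\[
N(t)=V(t)\delta_\bullet+\int_0^tN(u)\cL_u\,du+\cM(t)+\int_0^tr(u)\,du ,
\]
where $\|r\|_1\le C^L$. The martingale $\cM$ jumps only when an edge is placed, and its jumps have norm at most $2Lm^L$.

At $t=\sigma_i$, the sum over $v$ in the statement is the solution $N^0$ of the same equation without its last two terms. The process $\Delta=N-N^0-\cM$ satisfies $\Delta'=\Delta\cL_t+\cM\cL_t+r$ and $\Delta(0)=0$. Substochasticity gives, pathwise,
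\[
\sup_{t\le\sigma_n}\|N-N^0\|_1\le\sup_{t\le\sigma_n}\|\cM\|_1+4M_0L\int_0^{\sigma_n}\|\cM\|_1\,dt+C^L\sigma_n .
\]

Let $t_e$ be the time of the $e$th edge. There are at most $4^L$ coordinates, so Doob's inequality gives $\E\sup_{t\le t_e}\|\cM\|_1^2\le C^Le$. Also $\E(t_e-t_{e-1})^2\le C/e^2$ by \eqref{eq:Z}. By Cauchy--Schwarz, the integral has mean at most $C^L\sum_{e\le mn}e^{-1/2}$. Finally $\E\sigma_n\le C\log n$. The whole bound thus has mean at most $C^L\sqrt n$. Summing against the weights proves the first claim, and Lemma \ref{lem:order} gives the second.
\end{proof}

\subsection{Subtree frequencies determine the history}\label{sec:ident}
We extend $P_T$ and $\pi(T)$ linearly to finite formal combinations $\ell$ of trees. For a rate array $a$, put
\[
S_k(s)=\exp\Big(-\int_0^sa_k\Big),\qquad \omega_j=\frac{a_{j-1}S_jS_0}{S_{j-1}},\qquad p_\ell=\frac{P_\ell}{S_0}.
\]
Let $\langle T_1,\dots,T_j\rangle$ be the tree whose root has subtrees $T_1,\dots,T_j$, multiplied by the number of permutations that fix this sequence. Extend this operation multilinearly.

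Suppose that a vertex born at time $s$ has exactly $j$ children, born at times $s_1>\dots>s_j$. The density of this event is
\[
\frac{S_0(s)}{S_0(s_1)}a_0(s_1)\,\frac{S_1(s_1)}{S_1(s_2)}a_1(s_2)\cdots a_{j-1}(s_j)S_j(s_j)
=S_0(s)\prod_{i=1}^j\frac{\omega_i(s_i)}{S_0(s_i)} .
\]
Given these times, the subtrees of the children are independent.

Now introduce the clock $x(s)=\int_0^s\omega_1$. Since $\omega_1=a_0S_1$, it is strictly increasing and $X=x(\infty)$ is finite. We regard functions of $s$ also as functions of $y=x(s)\in[0,X)$. Put $\rho_j=\omega_j/\omega_1$, so that $\rho_1=1$. Then $p_\bullet=1$ and
\begin{equation}\label{eq:graft}
p_{\langle\ell_1,\dots,\ell_j\rangle}(y)=\sum_\alpha\int_{y>y_1>\dots>y_j>0}\ \prod_{i=1}^j\rho_i(y_i)\,p_{\ell_{\alpha(i)}}(y_i)\,dy_i ,
\end{equation}
where $\alpha$ runs over the permutations of $1,\dots,j$.

In particular, the path with $r$ edges, rooted at one end, has $p(y)=y^r/r!$. So for each polynomial $\varphi$ there is a combination of paths $[\varphi]$ with $p_{[\varphi]}(y)=\varphi(y)$ \emph{for every rate array}. Given $B$, let $\nu(s)=\int_{(s,\infty)}S_0\,dB$, and put $\nu(y)=0$ for $y\ge X$. By \eqref{eq:graft} and Fubini's theorem,
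\begin{equation}\label{eq:moments}
\pi_{a,B}\big(\langle[\varphi_1],\dots,[\varphi_j]\rangle\big)=\int\sum_\alpha\prod_{i=1}^j\varphi_{\alpha(i)}(y_i)\,\mu_j(dy_1\cdots dy_j).
\end{equation}
Here $\mu_j$ has density $\nu(y_1)\rho_2(y_2)\cdots\rho_j(y_j)$ on $\{X>y_1>\dots>y_j>0\}$. Its total variation is at most that of $B$, as one sees by taking $T$ to be the star with $j$ leaves in $\int P_T\,d|B|$.

\begin{prop}\label{prop:ident}
Let $a,a'$ be rate arrays. Let $B$ be a finite nonnegative measure with unbounded support, and let $B'$ be a finite signed measure. If $\pi_{a,B}=\pi_{a',B'}$, there is an increasing bi-Lipschitz bijection $\phi$ of $[0,\infty)$ such that $B'=B\circ\phi^{-1}$ and
\[
\int_0^{\phi(s)}a'_k=\int_0^sa_k\qquad\text{for all }k\text{ and }s .
\]
In particular, if $a_0=a_0'=1$, then $B'=B$ and $a'=a$ almost everywhere.
\end{prop}

\begin{proof}
The integrands in \eqref{eq:moments} span the symmetric polynomials. These separate the points of $\{y_1\ge\dots\ge y_j\ge0\}$. Both $\mu_j$ and $\mu_j'$ have bounded support, so $\mu_j=\mu_j'$ by the Stone--Weierstrass theorem.

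The case $j=1$ and right continuity give $\nu=\nu'$ as functions of $y$. Since $\nu>0$ on $[0,X)$, we have $X'\ge X$. Induction on $j$ then gives $\rho_j=\rho_j'$ almost everywhere on $(0,X)$. By \eqref{eq:graft}, $p_T=p_T'$ on $[0,X)$ for every $T$.

Consider a vertex that has $k$ children at clock time $y$. The rates grow at most linearly, so its later children and their subtrees are almost surely finite. Summing the probabilities of all outcomes gives
\[
1=S_k(y)\sum_{r\ge0}\ \sum_{T_1,\dots,T_r}\int_{y>y_1>\dots>y_r>0}\ \prod_{i=1}^r\rho_{k+i}(y_i)\,p_{T_i}(y_i)\,dy_i .
\]
Hence $S_k=S_k'$ as functions of $y\in[0,X)$. Since $S_0(y)\to0$ as $y\uparrow X$, it follows that $X'=X$.

Take $\phi=(x')^{-1}\circ x$. Equality of the functions $S_k$ is the stated identity for the rates, and the case $k=0$ shows that $\phi$ is bi-Lipschitz. Equality of $\nu$ and of $S_0$ identifies the measures away from $0$. The value $\pi(\bullet)=\int S_0\,dB$ identifies the atom at $0$.
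\end{proof}

\subsection{Proofs of Theorems \ref{thm:history} and \ref{thm:multiple}}
Give $\bH_M$ the topology of locally uniform convergence of each $\int_0^sa_k$ and vague convergence of $B$. Then $\bH_M$ and $\bH_{M,J'}$ are compact. The function $P_T(s,s')$ solves a finite linear system with bounded coefficients, so it depends continuously on $a$, locally uniformly in $(s,s')$. It tends to zero as $s-s'\to\infty$, uniformly over $\bH_M$. Therefore $(a,B)\mapsto\pi_{a,B}$ is continuous.

For $R>0$, let $A_n$ be the event that \eqref{eq:clock} holds, that the sum in Lemma \ref{lem:noise} is at most $R\sqrt n$, and that $d(\hat\pi_n,\pi_{a^n,B_n})\le R/\sqrt n$. Taking $R$ large makes $\limsup_n\pr(A_n^c)$ as small as we wish, uniformly over rules. It is therefore enough to prove the assertions along an arbitrary sequence of rules and outcomes in $A_n$, and we may pass to subsequences.

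So assume that $(a^n,B_n)\to(a,B)$. By \eqref{eq:clock}, $B$ is a probability measure whose distribution function is continuous and strictly increasing on $[0,\infty)$. Define $s(t)$ for $0<t\le1$ by $B[s(t),\infty)=t$.

\begin{proof}[Proof of Theorem \ref{thm:history}]
Comparison with $(a^n,B_n)$ in \eqref{eq:est1} shows that $\hat M\le R+M_0$ and that $d(\hat\pi_n,\pi_{\hat a,\hat B})\to0$. Every limit point of $(\hat a,\hat B)$ thus has the same frequencies as $(a,B)$. By Proposition \ref{prop:ident}, $(\hat a,\hat B)\to(a,B)$.

Fix $\delta>0$. Uniformly over $i\ge\delta n$, both $\hat s_i$ and $\sigma_n-\sigma_i$ equal $s(i/n)+o(1)$. So for each $T$, both $\hat N_n(T,i)/n$ and $N_n(T,i)/n$ equal $n_T(i/n)+o(1)$, where
\[
n_T(t)=\int_{s(t)}^\infty P_T(s,s(t))\,B(ds).
\]
The functions $n_T$ are continuous and nonnegative, and they sum to $t$. By Dini's theorem the sum converges uniformly on $[\delta,1]$. Both arrays have total mass at most $i/n+o(1)$, so the convergence holds in $\ell^1$, uniformly over $i\ge\delta n$. For $i<\delta n$, both arrays have mass at most $\delta+o(1)$. This proves (a).

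For (b), let $i=\lfloor nt\rfloor$ and $i'=\lfloor nt'\rfloor$. The average of $a^n_k$ over $[\sigma_n-\sigma_{i'},\sigma_n-\sigma_i]$ is a convex combination of $f_{i+1}(k),\dots,f_{i'}(k)$. This average and $\hat f_n(k;t,t')$ both converge to the average of $a_k$ over $[s(t'),s(t)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}]
Let $M_0$ be the least $M$ for which $\bF_M$ contains every $f^{(l)}$, and let $\hat M$ be the minimizing value of $M$. Since $(a^n,B_n)\in\bH_{M_0,J}$, for large $n$ we have $\hat M+\hat J\le M_0+J$, and the fitted distance tends to zero. Pass to a subsequence on which $(\hat M,\hat J)$ is constant and the fitted parameters converge.

By Proposition \ref{prop:ident}, the fitted pair converges to $(a,B)$. The array $a$ takes each value $f^{(l)}$ on an interval of positive length, and it jumps exactly at $s(\gamma_1),\dots,s(\gamma_J)$. This forces $\hat M\ge M_0$ and $\hat J\ge J$, so equality holds in both. The fitted switching times must then converge to the points $s(\gamma_l)$. As $B$ has no atoms, $\hat\gamma_l\to\gamma_l$.
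\end{proof}

\section{Analysis of the ages at the change point}\label{sec:ages}

This section shows that the age distribution at time $\sigma_\tau$ is within $O_P(n^{-1/2})$ of a fixed finite-dimensional family. Constants may now depend on $f$. Put $V(t)=0$ for $t<0$.

\begin{prop}\label{prop:ages}
Let $f$ be regular. There exist $\beta>0$ and a finite-dimensional space $\cQ$ of real exponential polynomials, all of whose exponents have negative real part, with the following property. There are random $Q_n\in\cQ$ such that, uniformly in $2\le\tau\le n$,
\begin{equation}\label{eq:ages}
\sup_{s\ge0}\,e^{\beta s}\Big|\frac{V(\sigma_\tau-s)}n-Q_n(s)\Big|=O_P(n^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
We may let the process use $f$ forever. The in-degree of $v$ at time $t$ is then $\xi_v(t-\sigma_v)$, where the $\xi_v$ are independent copies of the pure birth process $\xi$ with rates $f$, started at $0$. The time $\sigma_v$ is a function of $\xi_1,\dots,\xi_{v-1}$. It will help to allow $r\ge2$ initial vertices, so that $V=r+\lfloor Y/m\rfloor$. Constants do not depend on $r$. At each fixed time, $V$ has finite moments by comparison with a linear birth process.

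We first treat the case in which $\hat\rho_f(2L)>m$ for some $L>L_f$.

\smallskip
\noindent{\bf Step 1: the resolvent.}
Put $\kappa(t)=\E f(\xi(t))/m$. Comparison with a linear birth process gives $\E f(\xi(t))^2\le Ce^{2Lt}$. The Laplace transform $\hat\kappa=\hat\rho_f/m$ is analytic for $\operatorname{Re}z>L$, and $\hat\kappa(\lambda)=1$ for a unique real $\lambda>2L$. This root is simple, and every other root has smaller real part.

In each closed half-plane contained in $\{\operatorname{Re}z>L\}$, we have $\hat\kappa(z)\to0$ as $|z|\to\infty$. Such a half-plane therefore contains finitely many roots. Choose $L<\beta_0<\beta<\lambda/2$ so that no root has real part in $[\beta_0,\beta]$.

The resolvent $u=\sum_{j\ge1}\kappa^{*j}$ has transform $\hat\kappa/(1-\hat\kappa)$. Subtract its principal parts at the roots to the right of $\beta_0$. The remainder is analytic on $\{\operatorname{Re}z\ge\beta_0\}$, and outside a compact set it is at most $2|\hat\kappa(z)|+C/|z|$ in modulus. It thus belongs to the Hardy space $H^2$ of this half-plane. By the Paley--Wiener theorem,
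\begin{equation}\label{eq:resolvent}
u=u_1+u_0,\qquad \int_0^\infty e^{-2\beta_0t}u_0(t)^2\,dt<\infty .
\end{equation}
Here $u_1$ is a real exponential polynomial, which we regard as defined on all of $\mathbb R$. Its exponents have real part greater than $\beta$, and its leading term is $c_0e^{\lambda t}$ with $c_0>0$.

\smallskip
\noindent{\bf Step 2: a renewal equation.}
Let
\[
\cM=Y-\int_0^\cdot Z,\qquad \eta(t)=\sum_{v:\sigma_v\le t}\big[f(\xi_v(t-\sigma_v))-m\kappa(t-\sigma_v)\big],\qquad r_0=V-Y/m .
\]
Then $\cM$ is a martingale and $r-1<r_0\le r$. Integrating $Z(t)=m\sum_{\sigma_v\le t}\kappa(t-\sigma_v)+\eta(t)$ gives
\begin{equation}\label{eq:renewal}
V=\kappa*V+H,\quad\text{hence}\quad V=H+u*H,\qquad\text{where }H=r_0+\frac1m\Big(\cM+\int_0^\cdot\eta\Big).
\end{equation}
The summands of $\eta(t)$ are martingale differences in $v$. Taking expectations in \eqref{eq:renewal} therefore gives $\E V(t)\le Cre^{\lambda t}$. Since $2L<\lambda$,
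\[
\E\eta(t)^2\le C\,\E\sum_{\sigma_v\le t}e^{2L(t-\sigma_v)}\le Cre^{\lambda t}.
\]
Also $\E\cM(t)^2=\E Y(t)\le Cre^{\lambda t}$. By the inequalities of Doob and Minkowski,
\begin{equation}\label{eq:H}
\Big\|\sup_{w\le t}|H(w)-r_0(w)|\Big\|_2\le C\sqrt r\,e^{\lambda t/2}.
\end{equation}

\smallskip
\noindent{\bf Step 3: growth.}
By \eqref{eq:H}, almost surely $H(t)=O(e^{\vartheta t})$ for every $\vartheta>\lambda/2$. So \eqref{eq:resolvent} and \eqref{eq:renewal} give
\[
e^{-\lambda t}V(t)\to W_r:=c_0\int_0^\infty e^{-\lambda w}H(w)\,dw\qquad\text{almost surely}.
\]
Since $r_0>r-1$, Markov's inequality and \eqref{eq:H} show that $\pr(W_r=0)\le C/\sqrt r$.

Now consider the system with two initial vertices. Let $t'<\infty$ be the first time at which vertices $1,\dots,r$ have together received $2mr$ edges. Vertices $r+1,\dots,2r$ are active by then. Start an auxiliary system at time $t'$ with these as its $r$ initial vertices, driven by $(\xi_v)_{v>r}$. Its vertex $v>2r$ becomes active at the time $\sigma_v'$ when it has $m(v-2r)$ edges.

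By induction, $\sigma_v\le\sigma_v'$ for all $v>r$. Indeed, the original system has at least $2mr+m(v-2r)$ edges at time $\sigma_v'$. Thus $W_2$ is at least $e^{-\lambda t'}$ times a copy of $W_r$. Letting $r\to\infty$ gives $W_2>0$ almost surely. In particular,
\begin{equation}\label{eq:growth}
\sigma_n\le\lambda^{-1}\log n+O_P(1).
\end{equation}

\smallskip
\noindent{\bf Step 4: conclusion.}
Take $r=2$ and put $H=0$ on $(-\infty,0)$. Fix $R$ and let $t_n=\lambda^{-1}\log n+R$. By \eqref{eq:growth}, it suffices to work on the event $\sigma_n\le t_n$. Define
\[
\Xi_n=n^{-1/2}\sup_{w\le t_n}e^{\beta(t_n-w)}|H(w)| .
\]
Summing \eqref{eq:H} over unit intervals and using $\beta<\lambda/2$ shows that $\sup_n\E\,\Xi_n<\infty$. Set
\[
Q_n(s)=\frac1n\int_0^{\sigma_\tau}u_1(\sigma_\tau-s-w)H(w)\,dw .
\]
This lies in the span $\cQ$ of the translates of $s\mapsto u_1(-s)$. For $t=\sigma_\tau-s$ with $s\ge0$, equation \eqref{eq:renewal} gives
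\[
V(t)-nQ_n(s)=H(t)+(u_0*H)(t)-\int_t^{\sigma_\tau}u_1(t-w)H(w)\,dw .
\]
Both $\int_0^\infty e^{-\beta w}|u_0(w)|\,dw$ and $\int_0^\infty e^{\beta w}|u_1(-w)|\,dw$ are finite. The right side is therefore at most
\[
C\,\Xi_n\sqrt n\,e^{-\beta(t_n-t)}\le C\,\Xi_n\sqrt n\,e^{-\beta s}
\]
in absolute value. This proves \eqref{eq:ages}.

\smallskip
\noindent{\bf Step 5: the affine case.}
If $f(k)=1+bk$, then $Z=V+bY$. Put $\lambda=b+1/m$. Equation \eqref{eq:renewal} now holds with $\kappa\equiv\lambda$ and $H=r_0+\cM/m-b\int_0^\cdot r_0$. So $u=u_1=\lambda e^{\lambda t}$, $\E V(t)\le Ce^{\lambda t}$, and $\|\sup_{w\le t}|H(w)|\|_2\le Ce^{\lambda t/2}$. The waits between edges are independent exponentials, with rate at least $\max(2,\lambda e)$ when $e$ edges have been placed. This gives \eqref{eq:growth}. Step 4 applies with any $\beta\in(0,\lambda/2)$.
\end{proof}

\section{Rate of convergence of the estimator}\label{sec:rate}

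Fix $f\ne g$. Let $K=\min\{k:f(k)\ne g(k)\}\ge1$, and fix $D\ge K+1$. A superscript $f$ or $g$ refers to the rate array that is constant in time and equal to that function. Let $\cN$ be the space of finite combinations $\ell$ of trees with at most $D$ children per vertex such that
\[
P^g_\ell(s)=0\qquad\text{for all }s\ge0 .
\]
Multiplying $g$ by a constant does not change $\cN$. So if $h$ is proportional to $g$ and $\ell\in\cN$, then $\pi_\theta(\ell)$ does not depend on $B_0$. By \eqref{eq:graft}, if $\ell\in\cN$, then also $\langle\ell,[\varphi_2],\dots,[\varphi_j]\rangle\in\cN$ for $1\le j\le D$.

View $\ell$ as a finitely supported function on trees, and let
\[
(\cG_h\ell)(T)=\sum_{v\in T}h(d_v)\big(\ell(T+v)-\ell(T)\big),
\]
where $T+v$ is $T$ with a new child at $v$. This operator preserves the finite-dimensional space of functions supported on trees of bounded size with at most $D$ children per vertex. On that space it is triangular with negative diagonal, and it involves only $h(0),\dots,h(D)$. For the rates \eqref{eq:theta},
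\begin{equation}\label{eq:semigroup}
P_\ell(s)=\big(e^{s\cG_h}\ell\big)(\bullet)\quad(s\le1),\qquad
P_\ell(s)=\big(e^{(s-1)\cG_f}e^{\cG_h}\ell\big)(\bullet)\quad(s\ge1).
\end{equation}
Finally, write $c_j(h)=h(j)+h(0)-h(j-1)$.

\subsection{A statistic that sees only old vertices}

\begin{lem}\label{lem:detector}
Let $h$ be proportional to $g$. There is $\ell_*\in\cN$ such that, for the rates \eqref{eq:theta}, the function $p_{\ell_*}$ vanishes on $[0,1]$ and has a constant nonzero sign on some interval $(1,1+\delta)$.
\end{lem}

\begin{proof}
It suffices to find $\ell_0\in\cN$ with $P^f_{\ell_0}\not\equiv0$. Indeed, take $\ell_*=e^{-\cG_h}\ell_0$. For real $s$, the analytic function $(e^{s\cG_h}\ell_0)(\bullet)$ vanishes identically, so $\ell_*\in\cN$. By \eqref{eq:semigroup}, $P_{\ell_*}(s)=P^f_{\ell_0}(s-1)$ for $s\ge1$, and this is a nonzero analytic function.

For the constant rates $g$, direct calculation gives
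\[
\rho^g_i(y)=g(i-1)\,U^{b_i-1},\qquad U=1-g(1)y,\qquad b_i=c_i(g)/g(1).
\]
Fix a positive integer $k_*$ with $k_*+b_i>0$ for all $i\le D$. For $l\le D$ and a tuple $\mathbf k=(k_1,\dots,k_l)$ of integers at least $k_*$, put $\Sigma(\mathbf k)=\langle[U^{k_1}],\dots,[U^{k_l}]\rangle$. Also put
\[
e(\mathbf k)=\sum_{i=1}^l(k_i+b_i),\qquad
\zeta(\mathbf k)=\sum_\alpha\prod_{i=1}^l\Big(\sum_{r=i}^l(k_{\alpha(r)}+b_r)\Big)^{-1}>0 .
\]
Evaluate the integrals in \eqref{eq:graft}, starting with the innermost. The result is
\[
p^g_{\Sigma(\mathbf k)}=C_l\,\zeta(\mathbf k)\,U^{e(\mathbf k)}+\big(\text{a combination of }U^{e(\mathbf k')}\text{ for shorter tuples }\mathbf k'\big).
\]
Here $C_l\ne0$ depends only on $l$ and $g$, and the entries of each $\mathbf k'$ are taken from $\mathbf k$. The empty tuple corresponds to $\bullet$. By induction on the length, each power $U^{e(\mathbf k')}$ equals $p^g_\ell$ for a combination $\ell$ of spiders with fewer than $l$ legs.

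Let $j$ be the least index for which the analytic functions $\rho_j^f$ and $\rho_j^g$ do not agree near $y=0$. Since $\rho^f_{K+1}(0)=f(K)\ne g(K)=\rho^g_{K+1}(0)$, we have $2\le j\le K+1$. Consider the $j$-tuples
\[
\mathbf k=(jr-(j-1)k_*,k_*,\dots,k_*),\qquad \mathbf k'=(r,\dots,r).
\]
They satisfy $e(\mathbf k)=e(\mathbf k')$. As $r\to\infty$, $\zeta(\mathbf k)$ has order $r^{-1}$ and $\zeta(\mathbf k')$ has order $r^{-j}$. Fix $r$ so large that these two numbers differ. By the previous paragraph, there is a combination $\ell_1$ of spiders with fewer than $j$ legs such that
\[
\ell_0:=\frac{\Sigma(\mathbf k)}{\zeta(\mathbf k)}-\frac{\Sigma(\mathbf k')}{\zeta(\mathbf k')}-\ell_1\ \in\ \cN .
\]

By the choice of $j$, the functions $p^f_{\ell_1}$ and $p^g_{\ell_1}$ of $y$ agree near $0$. Subtracting $p^g_{\ell_0}=0$ gives, for small $y$,
\[
p^f_{\ell_0}(y)=\int_{y>y_1>\dots>y_j>0}\Big(\prod_{i<j}\rho_i^g(y_i)\Big)(\rho^f_j-\rho^g_j)(y_j)\,\Phi(y_1,\dots,y_j)\,dy_1\cdots dy_j .
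\]
Here $\Phi$ is a polynomial with $\Phi(0)=j!\,\big(1/\zeta(\mathbf k)-1/\zeta(\mathbf k')\big)\ne0$. For small $y>0$ the integrand has a constant nonzero sign. Hence $p^f_{\ell_0}(y)\ne0$.
\end{proof}

\subsection{Identifiability to first order}

\begin{prop}\label{prop:linear}
Let $\theta=(f,h,B_0,q)\in\Theta_M$, where $h$ is proportional to $g$, $q\ge0$ and $q\not\equiv0$. Let $\dot f(k)$ and $\dot h(k)$, for $k\le D$, be real numbers with $\dot f(0)=0$. Let $\dot q$ be continuous and exponentially decaying. Put $\theta^t=(f+t\dot f,\,h+t\dot h,\,B_0,\,q+t\dot q)$. If
\[
\frac d{dt}\Big|_{t=0}\pi_{\theta^t}(\ell)=0\qquad\text{for every }\ell\in\cN,
\]
then $\dot f=0$, $\dot h=0$ and $\dot q=0$.
\end{prop}

\begin{proof}
A dot denotes the derivative at $t=0$ with the time variable $s$ held fixed. Quantities without a superscript $t$ are evaluated at $t=0$. Let $x_1=x(1)$. Take $\ell_*$ from Lemma \ref{lem:detector} and put $\psi^t=p^t_{\ell_*}$. The function $q$ is analytic and nonzero, so $\nu>0$ on $[0,X)$.

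Attaching a path of $r+1$ edges above the root of each tree in $\ell_*$ convolves $\psi^t$ with $y^r/r!$, by \eqref{eq:graft}. So for each polynomial $\chi$ there is $\ell_\chi\in\cN$ with
\[
p^t_{\ell_\chi}(y)=\int_0^y\chi(y-z)\psi^t(z)\,dz\qquad\text{for all small }t,
\]
where the clock is that of $\theta^t$. For $1\le j\le D$, the value of $\pi_{\theta^t}$ on the element $\langle\ell_\chi,[\varphi_2],\dots,[\varphi_j]\rangle$ of $\cN$ is
\begin{equation}\label{eq:test}
\sum_{i=1}^j\int_{\substack{s_1>\dots>s_j>0\\0<u<s_i}}w^t\,F\big(x^t(s_i)-x^t(u),\,(x^t(s_l))_{l\ne i}\big)\,du\,ds_1\cdots ds_j .
\end{equation}
Here
\[
w^t=\nu^t(s_1)\,\omega^t_1(u)\,\psi^t(u)\prod_{l=1}^j\omega^t_l(s_l),
\]
and $F(r,\mathbf y)=\chi(r)\Phi(\mathbf y)$, where $\Phi$ is the sum of $\varphi_2\otimes\dots\otimes\varphi_j$ over all permutations of the variables.

The function $w^t$ is a finite combination of marginal densities of growth histories of fixed trees, integrated over the age of the root. For a root of age $s$, the logarithmic $t$-derivative of the density of such a history is $O(1+s)$. The age measures have exponential tails, and $x^t$ and $\partial_tx^t$ are bounded. We may therefore differentiate under the integral. The derivative of \eqref{eq:test} at $t=0$ is
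\[
\Lambda_j(F)=\sum_{i=1}^j\int\big(\dot w\,F(\mathbf z_i)+w\,\nabla F(\mathbf z_i)\cdot\dot{\mathbf z}_i\big),
\]
where $\mathbf z_i$ is the argument of $F$ in \eqref{eq:test}, and $w$ and $\dot w$ are integrable.

By hypothesis, $\Lambda_j$ vanishes on all polynomials that are symmetric in $\mathbf y$. Polynomials are dense in $C^1([0,X]^j)$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda_j(F)=0\qquad\text{for every smooth }F(r,\mathbf y)\text{ that is symmetric in }\mathbf y .
\end{equation}

\smallskip
\noindent{\bf Step 1: $\dot\psi=0$ on $[0,1]$.}
Take $j=1$, and let $F=\chi$ be supported in $(X-x_1,X)$. Points with $u\ge1$ do not contribute, since there $x(s_1)-x(u)<X-x_1$. For $u<1$ we have $\psi(u)=0$, so $w=0$ and only the term containing $\dot\psi$ remains in $\dot w$. In clock variables, \eqref{eq:Lambda} becomes
\[
\int_0^{X-r}\nu(r+z)\,\dot\psi(z)\,dz=0\qquad\text{for all }r\in(X-x_1,X).
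\]
By \eqref{eq:semigroup}, the restriction of $\dot\psi$ to $0\le s\le1$ is analytic. If it were not identically zero, it would have a constant sign just to the right of $0$. Taking $r$ close to $X$ would then give a contradiction. So $w$ and $\dot w$ both vanish when $u\le1$.

\smallskip
\noindent{\bf Step 2: the functions $\rho_j^t$ are stationary at $t=0$.}
Let $2\le j\le D$, and let $\Phi$ be smooth, symmetric and compactly supported in $(0,X)^{j-1}$. Define
\[
R^t_j(\Phi)=\int_{y_2>\dots>y_j}\Phi(y_2,\dots,y_j)\prod_{l=2}^j\rho^t_l(y_l)\,dy_l,\qquad
\Gamma(r)=\int_{x_1}^{X-r}\nu(r+z)\psi(z)\,dz .
\]
By Lemma \ref{lem:detector}, $\Gamma$ has a constant nonzero sign on $(r_*,X-x_1)$ when $r_*$ is close enough to $X-x_1$. Increase $r_*$ so that $\Phi$ is supported in $(0,r_*+x_1)^{j-1}$. Take a smooth nonzero $\chi\ge0$ supported in $(r_*,X-x_1)$.

Wherever the integrand of $\Lambda_j(\chi\Phi)$ is nonzero, we have $x(u)>x_1$ by Step 1. So
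\[
x(s_i)>r_*+x_1>x(s_l)\qquad\text{for all }l\ne i .
\]
Only $i=1$ contributes, and the constraint $s_1>s_2$ can be dropped. The integral then factorizes by the product rule:
\[
\Lambda_j(\chi\Phi)=\Lambda_1(\chi)\,R_j(\Phi)+\Big(\int\chi\Gamma\Big)\,\frac d{dt}\Big|_{t=0}R^t_j(\Phi).
\]
By \eqref{eq:Lambda}, the last derivative is zero.

Now let $\Phi$ be the symmetrization of a product $\varphi_2\otimes\dots\otimes\varphi_j$ whose factors have disjoint supports, ordered from right to left. Choose $\varphi_2,\dots,\varphi_{j-1}$ nonnegative and nonzero. Then $R_j^t(\Phi)$ is a product of one-dimensional integrals, and induction on $j$ gives
\begin{equation}\label{eq:rhodot}
\frac d{dt}\Big|_{t=0}\int\rho^t_j(y)\varphi(y)\,dy=0\qquad\text{for all }\varphi\in C_c^\infty(0,X)\text{ and }2\le j\le D .
\end{equation}

\smallskip
\noindent{\bf Step 3: $\dot h=\dot f=0$.}
For the rates \eqref{eq:theta}, we have $x_1=\frac{h(0)}{h(1)}(1-e^{-h(1)})$ and
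\[
\rho_j(y)=\begin{cases}
\dfrac{h(j-1)}{h(0)}\Big(1-\dfrac{h(1)}{h(0)}\,y\Big)^{c_j(h)/h(1)-1},&0<y<x_1,\\[3mm]
f(j-1)\,e^{h(1)-c_j(h)}\big(1-f(1)e^{h(1)}(y-x_1)\big)^{c_j(f)/f(1)-1},&x_1<y<X .
\end{cases}
\]
The derivative in \eqref{eq:rhodot} is a distribution. It consists of the pointwise $t$-derivatives of the two formulas, together with an atom at $x_1$ of size $-\dot x_1$ times the jump of $\rho_j$. Each part must vanish. Since $\rho_{K+1}(x_1+)/\rho_{K+1}(x_1-)=f(K)/g(K)\ne1$, we get $\dot x_1=0$.

At $y=0+$,
\[
\rho_j=\frac{h(j-1)}{h(0)},\qquad(\log\rho_j)'=\frac{h(1)-c_j(h)}{h(0)} .
\]
These quantities are stationary for $2\le j\le D$. Hence so is $h(k)/h(0)$ for every $k\le D$. The formula for $x_1$ now gives $\dot h(1)=0$, and thus $\dot h=0$.

At $y=x_1+$,
\[
\rho_j=f(j-1)e^{h(1)-c_j(h)},\qquad(\log\rho_j)'=e^{h(1)}\big(f(1)-c_j(f)\big).
\]
In the same way, this gives $\dot f=0$.

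\smallskip
\noindent{\bf Step 4: $\dot q=0$.}
The rates no longer vary with $t$. So \eqref{eq:Lambda} with $j=1$ reads
\[
\int_{x_1}^{X-r}\dot\nu(r+z)\,\psi(z)\,dz=0\qquad\text{for }0<r<X-x_1 .
\]
In other words, the convolution of $\dot\nu(X-\cdot)$ and $\psi(x_1+\cdot)$ vanishes on $(0,X-x_1)$.

Titchmarsh's theorem \cite{Titchmarsh} states that if the convolution of two integrable functions vanishes on $(0,b)$, then they vanish almost everywhere on intervals $(0,b_1)$ and $(0,b_2)$ with $b_1+b_2\ge b$. Apply it for each $b<X-x_1$. Since $\psi\ne0$ just to the right of $x_1$, we obtain $\dot\nu=0$ on $(x_1,X)$. But $\dot\nu(s)=\int_s^\infty S_0(u)\dot q(u-1)\,du$ for $s\ge1$. Hence $\dot q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first record a compactness property. Consider the solutions of equations of a fixed order whose characteristic roots lie in a fixed compact subset of $\{\operatorname{Re}z<0\}$. A solution depends continuously in $L^1$ on the roots and the initial data. For each choice of roots, $\int|q|$ is a norm on the initial data, and by compactness these norms are uniformly equivalent. So the solutions with $\int|q|$ at most a given constant form a compact subset of $L^1$, and they decay exponentially at a uniform rate.

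Consequently $\Theta_M$ is compact for pointwise convergence of $f$ and $h$, weak convergence of $B_0$, and $L^1$ convergence of $q$. The map $\theta\mapsto\pi_\theta$ is continuous.

\smallskip
\noindent{\bf Step 1: a parameter that fits the data.}
Let $\Upsilon=\sigma_n-\sigma_\tau$, take $Q_n$ from Proposition \ref{prop:ages}, and set
\[
\theta_n=(f,h_n,B_{0,n},q_n),\qquad h_n=\Upsilon g,\quad B_{0,n}=\frac1n\sum_{\tau<v\le n}\delta_{(\sigma_n-\sigma_v)/\Upsilon},\quad q_n=-Q_n' .
\]
Rescale time so that the period after the change has length one. This does not alter $\pi_{a^n,B_n}$. With $P$ computed from $\theta_n$, integration by parts shows that $\pi_{a^n,B_n}(T)-\pi_{\theta_n}(T)$ equals
\[
P_T(1)\Big(\frac\tau n-Q_n(0)\Big)+\int_0^\infty P_T'(1+s)\Big(\frac{V(\sigma_\tau-s)}n-Q_n(s)\Big)ds .
\]
We have $|P_T'|\le C|T|$ on $(1,\infty)$. So Lemma \ref{lem:noise} and Proposition \ref{prop:ages} give $d(\hat\pi_n,\pi_{\theta_n})=O_P(n^{-1/2})$.

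By \eqref{eq:clock}, $\Upsilon$ lies in a fixed compact subset of $(0,\infty)$ with probability tending to one. By \eqref{eq:ages}, $\sup_s|Q_n(s)|\le2$ with probability tending to one, and this confines $Q_n$ to a bounded subset of $\cQ$. Hence, for a large integer $R$, the following event $A_n$ has probability as close to one as we wish for all large $n$, uniformly in $\tau$:
\[
\theta_n\in\Theta_R,\qquad d(\hat\pi_n,\pi_{\theta_n})\le R/\sqrt n,\qquad\text{and the supremum in \eqref{eq:ages} is at most }R/\sqrt n .
\]
On $A_n$, comparison with $\theta_n$ in \eqref{eq:est2} gives
\begin{equation}\label{eq:fit}
\hat\theta\in\Theta_{2R},\qquad d(\pi_{\hat\theta},\pi_{\theta_n})\le3R/\sqrt n .
\end{equation}

Put
\[
\Delta_n=\sum_{k\le D}\big(|\hat f(k)-f(k)|+|\hat h(k)-h_n(k)|\big)+\int|\hat q-q_n| .
\]
On $A_n$ we have $|\int q_n-\tau/n|=|Q_n(0)-\tau/n|\le R/\sqrt n$. Since $D\ge K+1$ is arbitrary, the theorem follows if $\sqrt n\,\Delta_n$ is bounded on $A_n$, uniformly in $\tau$ and in large $n$. Suppose instead that $\sqrt n\,\Delta_n\to\infty$ along some sequence of change points and outcomes in $A_n$. Passing to a subsequence, assume that $\theta_n\to\theta=(f,h,B_0,q)$ and $\hat\theta\to\theta'$.

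\smallskip
\noindent{\bf Step 2: the two limits coincide.}
The function $h$ is proportional to $g$. By \eqref{eq:ages}, $\int_s^\infty q$ is a limit of nonincreasing functions of $s$, and $\int_0^\infty q\ge\eps$. So $q$ is nonnegative, nonzero and analytic. The age measure of $\theta$ is therefore nonnegative with unbounded support.

By \eqref{eq:fit}, $\pi_{\theta'}=\pi_\theta$. Proposition \ref{prop:ident} provides a time change $\phi$ between the two parameters. It preserves the ratios $a_k/a_0$. For $\theta$, the ratio $a_K/a_0$ jumps at $s=1$, and for $\theta'$ it can jump nowhere else. Hence $\phi(1)=1$.

The identity for $\int a_0$ now shows that $\phi$ is linear on $[0,1]$ and has slope one on $[1,\infty)$. Thus $\phi$ is the identity, and $\theta'=\theta$.

\smallskip
\noindent{\bf Step 3: linearization.}
The difference $\hat q-q_n$ solves an equation of order $4R$ with roots in a fixed compact subset of the left half-plane. By the compactness property above, along a further subsequence,
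\[
\Delta_n^{-1}\big(\hat f-f,\ \hat h-h_n,\ \hat q-q_n\big)\to(\dot f,\dot h,\dot q)\ne0 .
\]
The convergence is coordinatewise for $k\le D$ and in $L^1$ for the last component. Moreover $\dot f(0)=0$, and $\dot q$ is continuous and exponentially decaying.

Let $\ell\in\cN$. Since $h_n$ is proportional to $g$, the function $P^{\theta_n}_\ell$ vanishes on $[0,1]$. Writing $\hat B$ for the age measure of $\hat\theta$, we therefore have
\[
\pi_{\hat\theta}(\ell)-\pi_{\theta_n}(\ell)=\int\big(P^{\hat\theta}_\ell-P^{\theta_n}_\ell\big)\,d\hat B+\int_0^\infty P_\ell^{\theta_n}(1+s)\,(\hat q-q_n)(s)\,ds .
\]
The difference $\hat B_0-B_{0,n}$, for which we have no rate, does not appear.

Divide by $\Delta_n$. By \eqref{eq:fit}, the left side tends to zero. By \eqref{eq:semigroup}, $P_\ell(s)$ is continuously differentiable in the finitely many rates involved, uniformly in $s\ge0$. So $\Delta_n^{-1}(P^{\hat\theta}_\ell-P^{\theta_n}_\ell)$ converges uniformly to the bounded continuous function $\dot P_\ell$. With $B$ the age measure of $\theta$, we obtain
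\[
0=\int\dot P_\ell\,dB+\int_0^\infty P_\ell(1+s)\,\dot q(s)\,ds=\frac d{dt}\Big|_{t=0}\pi_{\theta^t}(\ell).
\]
This holds for every $\ell\in\cN$. Proposition \ref{prop:linear} gives $(\dot f,\dot h,\dot q)=0$, which is a contradiction. The theorem follows. \qed

\end{document}
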